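# Static Tolls vs. Steady States: Every Tolled Dynamic Equilibrium Converges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most congestion charges are static, yet it has not been known whether traffic in a statically tolled network of Vickrey bottlenecks settles down. The strongest result to date covers one origin with demand strictly below capacity, and shows that the queues approach the *set* of optimal solutions of a dual linear program. We settle the question for networks with a common destination. For any number of origins, any non-negative tolls, and any constant demand below, at, or above capacity, every dynamic equilibrium converges to a *single* steady state. That is, each waiting time is an affine function of time up to a vanishing error. In particular, queues are bounded and converge when demand exactly equals capacity. The proof uses the fact that users see only the sum of time and tolls, so that the split between the two is a hidden state variable. We show that costs can drift only while this variable sits at an end of its range, where it cannot drive further drift.

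## 1 Introduction

A planner who sets static tolls usually evaluates them in a steady state, where queues are constant or, if the network is overloaded, grow at constant rates. This is justified only if equilibrium traffic actually tends to such a state.

Without tolls, it does. In a network of Vickrey bottlenecks with one origin and one destination, every equilibrium reaches a steady state in finite time. This was shown by Cominetti et al. (2022) for demand up to capacity and by Olver et al. (2021) for arbitrary demand. Both proofs rely on the fact that no user overtakes another.

Tolls destroy this property, since a user can pay to get ahead. Rosner et al. (2025) showed that tolled equilibria can have different costs and need not reach a steady state in finite time. They also computed steady states for every demand level, but did not show that equilibria approach them. This leaves a basic question: *Does every equilibrium under static tolls converge to a steady state?*

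Graf, Ritter and Vargas Koch (2026) recently gave a partial answer. For one origin, integer tolls, and demand strictly below the minimum cut, they proved that queues are bounded and approach the set of optimal dual solutions. They obtain convergence when this set is a single point. Three cases remained open:

1. convergence when the dual optimum is not unique;
2. demand equal to capacity, where even boundedness was unknown;
3. demand above capacity.

### 1.1 Our Contributions

We resolve all three cases. Theorem 1 shows that every tolled equilibrium converges to one steady state, whose growth rates do not depend on the tolls. The result allows several origins and real-valued tolls, and makes no non-degeneracy assumption.

Our analysis has a parallel in the key step in the comparison of static and dynamic tolls at one bottleneck by Jalota, Di and Elmachtoub (2026). A user perceives only the sum of toll and delay, while only the toll produces revenue. One can therefore hold the sum fixed and vary the split, which reduces their dynamic revenue problem to a problem in one scalar.

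A similar separation appears in networks. The sum determines a linear program whose dual solutions are the candidate limits. The split is described by one scalar for each block of the network, namely its toll revenue rate. Time spent on the road stores traffic and money does not, so changes in this scalar move the queues. Lemma 4 shows that, conversely, costs in a block can drift only while its revenue rate is extremal. Combined with flow conservation, this rules out drift altogether.

Finally, Theorem 2 shows that, for demand up to capacity, adding the limiting waiting times to the tolls removes every queue, at all times and in every equilibrium.

## 2 Related Literature

The bottleneck model, and the idea of replacing a queue by a toll, are due to Vickrey (1969). Koch and Skutella (2011) and Cominetti et al. (2015) developed its network version through *thin flows*. Time-varying tolls in networks are studied by Frascaria and Olver (2019) and by Graf, Harks and Schwarz (2026).

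The closest work is Graf, Ritter and Vargas Koch (2026). We use their sink-based labels, and Proposition 1 extends their description of equilibria to several origins and real tolls. Lemma 2 extends their logarithmic potential to every demand level, using a rescaling in the spirit of Olver et al. (2021). Related logarithmic estimates appear in Bramson (1996) and Correa et al. (2022). The main new steps are Lemma 4 and the argument in Section 4.4. The extremal choice made there is inspired by the induction over faces in oscillation bounds for reflected processes (Bernard and El Kharroubi, 1991; Dai and Williams, 1995).

## 3 Model and Background: Bottleneck Networks with Static Tolls

This section describes the model (Section 3.1), the labels that encode an equilibrium (Section 3.2), and the steady states (Section 3.3).

### 3.1 Setup

Let $(V,E)$ be a finite directed graph without loops. The destination $t$ has no outgoing arcs and is reachable from every node. Arc $e$ has capacity $\nu_e>0$, transit time $\tau_e\ge0$, and toll $p_e\ge0$, measured in units of time. Every directed cycle has positive transit time. From time $0$, users enter at each node $v\ne t$ at a constant rate $u_v\ge0$. We write $\bar p=\sum_ep_e$.

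A *flow over time* consists of absolutely continuous, non-decreasing cumulative inflows $F_e^+$ and outflows $F_e^-$, which vanish at negative times. The waiting time and exit time of a user entering $e$ at time $\theta$ are

$$q_e(\theta)=\max_{\theta'\le\theta}\Big[\frac{F_e^+(\theta)-F_e^+(\theta')}{\nu_e}-(\theta-\theta')\Big],\qquad T_e(\theta)=\theta+q_e(\theta)+\tau_e.$$

We require $F_e^-(T_e(\theta))=F_e^+(\theta)$ and, for $v\neq t$,

$$\sum_{e\in\delta^+(v)}F_e^+(\theta)=\sum_{e\in\delta^-(v)}F_e^-(\theta)+u_v\max\{\theta,0\}.$$

Outflow rates are at most $\nu_e$, so all rates are bounded. Hence $T_e$ is non-decreasing and Lipschitz, and $T_e'=(F_e^+)'/\nu_e$ almost everywhere on $\{q_e>0\}$.

Let $c_v(\theta)$ be the minimum, over paths from $v$ to $t$, of arrival time plus tolls when leaving $v$ at time $\theta$. Thus $c_t(\theta)=\theta$ and

$$c_v(\theta)=\min_{e=vw}\ \big[p_e+c_w(T_e(\theta))\big].$$

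An arc attaining the minimum is *active* at $\theta$. The flow is an *equilibrium* if, at almost all times, flow enters only active arcs. This is the definition of Rosner et al. (2025), with several origins allowed.

### 3.2 Equilibrium Labels

We index users by the sum $\varphi$ of their arrival time and the tolls they have yet to pay.

**Proposition 1 (Labels).** *In an equilibrium, each $c_v$ is an increasing bi-Lipschitz bijection of $\mathbb R$. Let $r_v=c_v^{-1}$, and for $e=vw$ let*

$$g_e(\varphi)=r_w(\varphi)-r_v(\varphi+p_e)-\tau_e,\qquad x_e(\varphi)=\frac{d}{d\varphi}F_e^-(r_w(\varphi)).$$

*Then the following hold, with (ii) and (iii) holding almost everywhere.*

(i) $q_e(r_v(\varphi+p_e))=g_e(\varphi)^+$.

(ii) $0\le x_e\le\nu_er_w'$. *Moreover, $x_e=\nu_er_w'$ where $g_e>0$, and $x_e=0$ where $g_e<0$.*

(iii) *For $v\ne t$,*
$$\sum_{e\in\delta^+(v)}x_e(\varphi-p_e)-\sum_{e\in\delta^-(v)}x_e(\varphi)=u_vr_v'(\varphi)\,\mathbf 1[r_v(\varphi)\ge0].$$

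(iv) *For all $v$ and $\varphi$, some simple path $e_1,\dots,e_j$ from $v$ to $t$ satisfies $g_{e_i}(\varphi-p_{e_1}-\dots-p_{e_i})\ge0$ for every $i$. We call it an active path.*

The proof is in Appendix A.1.

### 3.3 Steady States

The growth rates of a steady state come from a thin flow, which involves neither tolls nor transit times.

**Lemma 1 (Growth Rates).** *There exist $\lambda\in(0,1]^V$ with $\lambda_t=1$, and $x^*\in\mathbb R^E$, with the following properties, where $b_v=\lambda_vu_v$ and $\mu_e=\lambda_w\nu_e$ for $e=vw$.*

(a) *The net outflow of $x^*$ at each $v\neq t$ is $b_v$, and $0\le x^*\le\mu$.*

(b) *$x_e^*=\mu_e$ if $\lambda_w>\lambda_v$, and $x_e^*=0$ if $\lambda_w<\lambda_v$.*

(c) *Every node has a path to $t$ along which $\lambda$ is non-decreasing.*

The proof is in Appendix A.2. Call the demand *routable* if some static flow carries the rates $u$ to $t$ within the capacities $\nu$. In that case we take $\lambda\equiv1$.

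Fix $\lambda$. Let $E^+$, $E^0$ and $E^-$ be the sets of arcs $vw$ with $\lambda_w>\lambda_v$, $\lambda_w=\lambda_v$ and $\lambda_w<\lambda_v$, respectively. Let $\mathcal X$ be the polytope of vectors satisfying (a) and (b). For $e=vw$ and $\pi\in\mathbb R^V$ with $\pi_t=0$, define

$$a_e=p_e+\tau_e/\lambda_w,\qquad \gamma_e(\pi)=\pi_w-\pi_v-a_e.$$

A flow in $\mathcal X$ is *optimal* if it minimizes $\sum_e a_ex_e$. The dual problem maximizes

$$\Psi(\pi)=-\sum_vb_v\pi_v-\sum_{e\in E^+}\mu_e\gamma_e(\pi)-\sum_{e\in E^0}\mu_e\gamma_e(\pi)^+.$$

For $x\in\mathcal X$, the duality gap is

$$\sum_ea_ex_e-\Psi(\pi)=\sum_{e\in E^0}\big(\mu_e\gamma_e(\pi)^+-x_e\gamma_e(\pi)\big)\ge0.\tag{1}$$

Let $\Pi$ be the set of maximizers of $\Psi$. By linear programming duality, $\Pi$ is non-empty, and (1) vanishes exactly when $x$ is optimal and $\pi\in\Pi$. The set $\Pi$ may be unbounded. Programs of this kind describe steady states in Cominetti et al. (2022), Olver et al. (2021) and Rosner et al. (2025).

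## 4 Convergence at Every Demand Level

**Theorem 1 (Convergence to a Steady State).** *For every equilibrium there is $\pi\in\Pi$ such that, as $\theta\to\infty$,*

$$c_v(\theta)=\frac{\theta}{\lambda_v}-\pi_v+o(1),\qquad q_e(\theta)=\Big[\Big(\frac{\lambda_w}{\lambda_v}-1\Big)\theta+\lambda_w\gamma_e(\pi)\Big]^++o(1)$$

*for every node $v$ and arc $e=vw$. In particular, if the demand is routable, even with no spare capacity, all waiting times are bounded and converge.*

The examples of Rosner et al. (2025) show that $\pi$ can depend on the equilibrium and that the error term need not vanish in finite time.

The following example shows why approaching $\Pi$ is not enough. Unit demand chooses between two uncongested parallel arcs with $(\tau,p)=(1,1)$ and $(2,0)$, and then crosses a bottleneck of capacity $1$. Send a fraction $h(\theta)$ along the first arc, where $h=0$ on $[0,1]$ and $h(\theta)=\sin^2(\ln\theta)$ afterwards. For $\theta\geq2$, the waiting time at the bottleneck is $\int_{\theta-2}^{\theta-1}h$. It is dual optimal at all times and has a square-integrable derivative, but it oscillates forever. A user departing at time $\theta$ is within $O(1/\theta)$ of a best response. So the proof has to use the exact equilibrium condition, even when cost differences vanish.

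Fix an equilibrium and define

$$y_v(\varphi)=r_v(\varphi)/\lambda_v-\varphi,\qquad \rho_v=1+y_v'.$$

Then $y_t=0$, and each $\rho_v$ is bounded above and away from zero. By Proposition 1(i), Theorem 1 follows once we show that $y(\varphi)$ converges to a point of $\Pi$. Below, $\varphi$ is large and $C,c>0$ denote constants independent of $\varphi$.

### 4.1 Finite Energy

**Lemma 2 (Finite Energy).** *For every $v$, $y_v'\in L^2(0,\infty)$. Moreover, $g_e\to+\infty$ for $e\in E^+$ and $g_e\to-\infty$ for $e\in E^-$.*

*Proof.* For $e=vw$, write $\alpha_e=\rho_w(\varphi)$, $\beta_e=\rho_v(\varphi+p_e)$ and $s_e=\lambda_v/\lambda_w$. Let $K(\alpha,\beta)=\alpha\ln(\alpha/\beta)-\alpha+\beta$. On the range of the $\rho_v$, we have $K(\alpha,\beta)\ge c(\alpha-\beta)^2$.

Multiply Proposition 1(iii) by $\ln\rho_v$, and multiply the conservation equation of $x^*$ at $v$ by $\rho_v-1$. Subtract, sum over $v$, and integrate from a fixed large $\varphi_0$ to $\varphi$. Shifting the variable by $p_e$ creates only bounded boundary terms, so

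$$\sum_e\int_{\varphi_0}^{\varphi}\Big[x_e\ln\frac{\alpha_e}{\beta_e}-x_e^*(\alpha_e-\beta_e)\Big]+\sum_vb_v\int_{\varphi_0}^{\varphi}K(\rho_v,1)=O(1).\tag{2}$$

Let $G_e=(\mu_eg_e^+-x_e^*g_e)/\lambda_w\ge0$, and write the bracket in (2) as $G_e'+D_e$. We have $g_e'/\lambda_w=\alpha_e-s_e\beta_e$, and $g_e'=G_e'=0$ almost everywhere on $\{g_e=0\}$. Proposition 1(ii) therefore gives

$$D_e=\begin{cases}\mu_eK(\alpha_e,\beta_e)+(\mu_e-x_e^*)(s_e-1)\beta_e,&g_e>0,\\ x_e^*(1-s_e)\beta_e,&g_e<0,\\ x_e\ln s_e-x_e^*(s_e-1)\beta_e,&g_e=0.\end{cases}$$

The first two expressions are non-negative by Lemma 1(b). The third is zero if $s_e=1$, and is non-negative if $s_e>1$ because then $x_e^*=0$. If $s_e<1$, then $x_e^*=\mu_e$ and $x_e\le\mu_es_e\beta_e$, so the third expression is at least $\mu_e\beta_eK(s_e,1)\geq c$.

Thus $D_e\ge0$, and (2) shows that $D_e$ is integrable. The same formulas give

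$$D_e\ge c(\alpha_e-\beta_e)^2\quad\text{if }e\in E^+,\text{ or if }e\in E^0\text{ and }g_e\ge0.\tag{3}$$

Next we show that $y=o(\varphi)$. By (3) and Cauchy–Schwarz, $y_w-y_v=o(\varphi)$ for $vw\in E^+$. Likewise $g_e^+=o(\varphi)$ for $e=vw\in E^0$, which gives $y_w-y_v\le o(\varphi)$. Following the path in Lemma 1(c) yields $y_v\ge-o(\varphi)$.

For the upper bound, follow an active path. If $e=vw\in E^0\cup E^-$ and $g_e(\varphi)\ge0$, then $r_v(\varphi+p_e)\le r_w(\varphi)$ and $\lambda_v\ge\lambda_w$, so $y_v(\varphi+p_e)\le y_w(\varphi)$. Arcs of $E^+$ contribute $o(\varphi)$. Hence $y_v\le o(\varphi)$.

It follows that $g_e(\varphi)/\varphi\to\lambda_w-\lambda_v$, which is the second claim. So eventually (3) applies to every arc of every active path. Telescoping along such a path bounds $|\rho_v(\varphi)-1|$ by $C$ times a fixed finite sum of translates of the functions $\sqrt{D_e}$. These lie in $L^2$. ∎

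### 4.2 Distance to the Set of Steady States

For a constant $L\geq 2\bar p$, let

$$N(\varphi)=\sum_v\int_{\varphi-L}^{\varphi+L}|y_v'|.$$

By Lemma 2, $N\in L^2$ and $N(\varphi)\to0$.

**Lemma 3 (Near-Optimality).** *If $L$ is large enough, then $\operatorname{dist}(y(\varphi),\Pi)\le CN(\varphi)$ for all large $\varphi$.*

*Proof.* For $e=vw\in E^0$,

$$g_e(\psi)/\lambda_w=y_w(\psi)-y_v(\psi+p_e)-a_e.\tag{4}$$

For $|\psi-\varphi|\le L/2$, this is within $N(\varphi)$ of $\gamma_e(y(\varphi))$. Let $U^+$ and $U^-$ consist of the arcs of $E^0$ with $\gamma_e(y(\varphi))>N(\varphi)$ and $\gamma_e(y(\varphi))<-N(\varphi)$, respectively. Consider the linear system

$$\tilde x\in\mathcal X,\qquad \tilde x=\mu\text{ on }U^+,\qquad\tilde x=0\text{ on }U^-.$$

By Proposition 1 and Lemma 2, the average of $x$ over $[\varphi-L/2,\varphi+L/2]$ satisfies this system up to an error $C/L$ once $N(\varphi)\le1$. Here $C$ is independent of $L$.

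There are finitely many such systems, and each infeasible one has a positive minimum violation. So for large $L$ the system has an exact solution $\tilde x$. By (1), the duality gap between $\tilde x$ and $y(\varphi)$ is at most $CN(\varphi)$.

Finally, $\Psi$ is concave and piecewise affine and attains its maximum. Hoffman's (1952) error bound then gives $\operatorname{dist}(\pi,\Pi)\le C(\max\Psi-\Psi(\pi))$ for all $\pi$. ∎

We fix such an $L$. The point of the lemma is that the distance to $\Pi$ is square-integrable, and not merely vanishing.

### 4.3 Toll Revenue as a Hidden State

Call $e\in E^0$ *rigid* if $\gamma_e$ vanishes on $\Pi$, and *loose* otherwise. A *block* is a connected component of the undirected graph formed by $V$ and the rigid arcs.

By (1), all optimal flows agree on a loose arc. They saturate it if $\gamma_e$ is positive somewhere on $\Pi$, and leave it empty if $\gamma_e$ is negative somewhere on $\Pi$. In particular, $\gamma_e$ does not change sign on $\Pi$. By averaging, we can fix $\pi^\circ\in\Pi$ with $\gamma_e(\pi^\circ)\ne0$ for every loose arc.

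Given an optimal flow $\bar x$, define

$$z_e=x_e-\bar x_e\rho_w\qquad(e=vw).$$

By Proposition 1(ii) and Lemma 2, the following hold for large $\varphi$.

- We have $z_e=0$ on $E^+\cup E^-$, and $z_eg_e\ge0$ on every arc.
- On a loose arc, $z_e$ does not depend on $\bar x$, and $z_e\gamma_e(\pi^\circ)\le0$. Moreover, $z_e=0$ wherever $g_e\gamma_e(\pi^\circ)>0$.

Proposition 1(iii) becomes, for $v\ne t$,

$$\sum_{e\in\delta^+(v)}z_e(\varphi-p_e)-\sum_{e\in\delta^-(v)}z_e(\varphi)=\sum_{e=vw}\bar x_e\big(y_v'(\varphi)-y_w'(\varphi-p_e)\big).\tag{5}$$

For an arc $e$ and a block $B$, let

$$R_e(\varphi)=\int_{\varphi-p_e}^{\varphi}z_e,\qquad R_B=\sum_{e\text{ rigid in }B}R_e.$$

Thus $R_B$ is a locally averaged toll revenue rate in $B$, measured relative to $\bar x$. Changing $\bar x$ changes $R_B$ by a constant plus $o(1)$.

Let $m_v(\varphi)$ be the sum of $z_e(\varphi)$ over rigid arcs entering $v$, minus the sum of $z_e(\varphi-p_e)$ over rigid arcs leaving $v$. Then $R_B'=\sum_{v\in B}m_v$. Also put

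$$I(\varphi)=\sum_{e\text{ loose}}\big(|z_e(\varphi)|+|z_e(\varphi-p_e)|\big),\qquad Y(\varphi)=\sum_{e=vw}\big(|y_v'(\varphi)|+|y_w'(\varphi-p_e)|\big),$$

and note that $Y\in L^2$. Write $\operatorname{osc}_J y=\max_{\varphi,\psi\in J}\|y(\varphi)-y(\psi)\|_\infty$.

Suppose $t\notin B$. Then (5) gives $|m_v|\le C(Y+I)$ for $v\in B$. Integrating (5) over $J=[\varphi_1,\varphi_2]$ gives

$$|R_B(\varphi_2)-R_B(\varphi_1)|\le C\Big(\operatorname{osc}_Jy+\int_JI+N(\varphi_1)+N(\varphi_2)\Big).\tag{6}$$

**Lemma 4 (Revenue Restricts Drift).** *Let $B$ be a block with $t\notin B$, let $\bar x$ be optimal, and let $\eta>0$. If $\varphi_1$ is large and $R_B\ge\eta$ on $[\varphi_1,\varphi_2]$, then for every $v\in B$,*

$$y_v(\varphi_2)-y_v(\varphi_1)\le C_\eta\Big(N(\varphi_1)+N(\varphi_2)+\int_{\varphi_1}^{\varphi_2}N(Y+I)\Big).$$

*If instead $R_B\le-\eta$, the same bound holds for $y_v(\varphi_1)-y_v(\varphi_2)$.*

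*Proof.* Let $\hat y=y-\pi^\circ$. For each $\pi\in\Pi$, the vector $\pi-\pi^\circ$ is constant on $B$. Hence Lemma 3 gives

$$|\hat y_v(\varphi)-\hat y_{v'}(\psi)|\le CN(\varphi)\qquad(v,v'\in B,\ |\psi-\varphi|\le\bar p).\tag{7}$$

Define

$$H(\varphi)=\sum_{e=vw\text{ rigid in }B}\ \int_{\varphi-p_e}^{\varphi}z_e(\psi)\,\hat y_v(\psi+p_e)\,d\psi.$$

For a rigid arc, (4) reads $g_e(\varphi)/\lambda_w=\hat y_w(\varphi)-\hat y_v(\varphi+p_e)$. So the equilibrium condition $z_eg_e\ge0$ gives $z_e(\varphi)\hat y_v(\varphi+p_e)\le z_e(\varphi)\hat y_w(\varphi)$. Differentiating $H$, we obtain

$$H'\le\sum_{v\in B}m_v\hat y_v.$$

Let $M=H/R_B$. Since $|R_B|\ge\eta$ and $z$ is bounded, (7) yields $|\hat y_v-M|\le CN/\eta$ for $v\in B$. Therefore

$$R_BM'=H'-MR_B'\le\sum_{v\in B}m_v(\hat y_v-M)\le\frac C\eta\,N(Y+I).$$

Divide by $R_B$, reversing the inequality if $R_B$ is negative, and integrate. Then replace $M$ by $\hat y_v$ at the two endpoints. ∎

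Lemma 4 has a simple interpretation. If costs downstream of a block are slowly rising, users strictly prefer to pay with money rather than with time, so revenue in the block is maximal. If costs are slowly falling, revenue is minimal. The example after Theorem 1 violates exactly this rule.

### 4.4 Proof of Theorem 1

By Lemma 3, it suffices to show that $y$ converges. Suppose it does not.

For each block $B$ with $t\notin B$, define $R_B^{\min}$ and $R_B^{\max}$ as $R_B$ computed with an optimal flow that minimizes or maximizes $\sum_{e\text{ rigid in }B}p_e\bar x_e$, respectively. Consider the finite family of continuous functions

$$\mathcal F=\{g_e:e\in E^0\}\cup\{R_e:e\text{ loose}\}\cup\{R_B^{\min},R_B^{\max}:t\notin B\}.$$

Call $\mathcal S\subseteq\mathcal F$ *admissible* if there are $\varepsilon,\eta>0$ and compact intervals $J_k$ with $\min J_k\to\infty$ such that $\operatorname{osc}_{J_k}y\ge\varepsilon$ and $|f|\ge\eta$ on $J_k$ for every $f\in\mathcal S$. The empty set is admissible because $y$ does not converge.

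Fix a maximal admissible $\mathcal S$ and corresponding intervals. Shrink the intervals so that $\operatorname{osc}_{J_k}y=\varepsilon$. Pass to a subsequence on which each $f\in\mathcal S$ has a fixed sign. Since $y'\in L^2$, we have $|J_k|\to\infty$. From now on, $o(1)$ refers to $k\to\infty$. Maximality implies:

> $(\star)$ If $f\in\mathcal F\setminus\mathcal S$ and $\delta>0$, then $y$ has oscillation $o(1)$, uniformly, on the subintervals of $J_k$ throughout which $|f|\ge\delta$.

**Step 1: Each arc is asymptotically tight or has a fixed status.** Let $A=\{e\in E^0:g_e\notin\mathcal S\}$. We claim that $g_e\to0$ uniformly on $J_k$ for $e\in A$.

Otherwise, for some $\delta>0$ and infinitely many $k$, there is a point of $J_k$ with $|g_e|\ge2\delta$. Take the maximal subinterval around it on which $|g_e|\ge\delta$. Either this is all of $J_k$, or $g_e$ changes by at least $\delta$ on it. By (4), the oscillation of $y$ on it is bounded away from zero in both cases. This contradicts $(\star)$.

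By Lemma 3, all rigid arcs lie in $A$. By the same lemma, for large $k$ every $e\in E^0\setminus A$ has $g_e\gamma_e(\pi^\circ)>0$ on $J_k$ and within distance $\bar p$ of it. On this enlarged interval we therefore have two facts for every arc $e\notin A$. First, $z_e=0$. Second, if $g_e\ge0$ somewhere, then all optimal flows saturate $e$.

**Step 2: $\int_{J_k}I=O(1)$.** The linear equations $\gamma_e(\pi)=0$ for $e\in A$, together with $\pi_t=0$, have arbitrarily accurate solutions by Step 1. Hence they have an exact solution $\pi^A$. The vector $\sigma=\pi^\circ-\pi^A$ satisfies $\sigma_w-\sigma_v=\gamma_e(\pi^\circ)$ for $e=vw\in A$.

Multiply (5) by $\sigma_v$, sum over $v$, and integrate over $J_k$. The right side is $O(1)$ because $\operatorname{osc}_{J_k}y=\varepsilon$. The left side equals

$$-\sum_{e\in A}\gamma_e(\pi^\circ)\int_{J_k}z_e+O(1)=\sum_{e\in A\text{ loose}}|\gamma_e(\pi^\circ)|\int_{J_k}|z_e|+O(1).$$

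This proves the claim, which has two consequences. Since $|J_k|\to\infty$, no $R_e$ with $e$ loose lies in $\mathcal S$. Since $N,Y\in L^2$ and $N\to0$, the error bound in Lemma 4 is $o(1)$, uniformly over subintervals of $J_k$.

**Step 3: Frozen blocks.** Along a subsequence, the average of $x$ over $J_k$ converges to some $\tilde x\in\mathcal X$. By Step 2, $\tilde x$ agrees with the optimal flows on all loose arcs. So the gap (1) between $\tilde x$ and $\pi^\circ$ is zero, and $\tilde x$ is optimal.

The average of $R_B^{\min}$ over $J_k$ therefore has a non-negative limit. Hence $R_B^{\min}\in\mathcal S$ implies $R_B^{\min}\ge\eta$ on $J_k$. Likewise, $R_B^{\max}\in\mathcal S$ implies $R_B^{\max}\le-\eta$.

Call $B$ *frozen* if both functions lie in $\mathcal S$. By the two halves of Lemma 4, $y_v$ varies by $o(1)$ on $J_k$ for every $v$ in a frozen block.

**Step 4: Choosing two good points.** Fix $\delta>0$. Call $\varphi\in J_k$ *good* if $|f(\varphi)|\le2\delta$ for every $f\in\mathcal F\setminus\mathcal S$ of the form $R_e$, $R_B^{\min}$ or $R_B^{\max}$.

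For such an $f$, consider the components of $\{\varphi\in J_k:|f|>\delta\}$ that contain a point with $|f|>2\delta$. By $(\star)$, $y$ varies by $o(1)$ on each of them. So none is all of $J_k$, and $f$ changes by more than $\delta$ on each. By (6), or by $|R_e'|\le I$ when $f=R_e$, the integral of $I$ over each component is at least $c\delta$. Step 2 then shows that there are $O(1/\delta)$ such components.

The points that are not good are thus covered by a bounded number of relatively open intervals, on each of which $y$ varies by $o(1)$. So every value of $y$ on $J_k$ is within $o(1)$ of its value at a good point. Choose good points $\varphi_1<\varphi_2$ such that

$$\Delta=y(\varphi_2)-y(\varphi_1)\quad\text{satisfies}\quad\|\Delta\|_\infty=\varepsilon-o(1).\tag{8}$$

**Step 5: A maximum principle.** A *group* is a connected component of the undirected graph $(V,A)$. Each group is a union of blocks. By Step 1, $\Delta$ is constant on a group $S$ up to $o(1)$. Let $\Delta_S$ be its value at a fixed node of $S$.

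Call a group *absorbing* if it contains $t$ or a frozen block. For such groups, $\Delta_S=o(1)$.

Let $S$ be any other group, and fix an optimal flow $\bar x$. Sum (5) over $v\in S$ and integrate over $[\varphi_1,\varphi_2]$. Arcs outside $A$ have $z_e=0$, so the left side is

$$-\sum_{e\in A\text{ inside }S}\big(R_e(\varphi_2)-R_e(\varphi_1)\big).$$

Each loose arc contributes at most $4\delta$ in absolute value, because both points are good. No block $B\subseteq S$ is frozen, so one of $R_B^{\min}$ and $R_B^{\max}$ is at most $2\delta$ in absolute value at both points. Hence each block contributes at most $4\delta+o(1)$. Writing $S(w)$ for the group of $w$, we obtain

$$\Big|\sum_{e=vw\text{ leaving }S}\bar x_e\big(\Delta_S-\Delta_{S(w)}\big)\Big|\le C\delta+o(1),\tag{9}$$

where $C$ does not depend on $\delta$.

Consider the Markov chain on groups that follows an outgoing arc with probability proportional to $\bar x_e$, and stops at absorbing groups. Take an active path from any node at the value $\max J_k$. Every arc of this path that joins two groups lies outside $A$, so it has $\bar x_e=\mu_e>0$ by Step 1. The path ends at $t$. Hence the chain is well defined and is absorbed from every state.

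If $P$ is its transition matrix on the non-absorbing groups, then $\mathrm{Id}-P$ is invertible and depends on neither $k$ nor $\delta$. Thus (9) gives $\|\Delta\|_\infty\le C'\delta+o(1)$, with $C'$ independent of $\delta$. For $\delta<\varepsilon/C'$, this contradicts (8). ∎

## 5 Replacing Waiting by Static Tolls

Theorem 1 assigns definite long-run waiting times to every equilibrium with routable demand. We now convert them into tolls. The resulting guarantee needs no rule for selecting among equilibria.

**Theorem 2 (Static Tolls Remove All Queues).** *Suppose the demand is routable, and let $q^\infty$ be the limiting waiting times of any equilibrium under tolls $p$. Then every equilibrium under the tolls $p+q^\infty$ has no queue at any time. Each user's travel time plus tolls equals the limiting cost from the same origin in the original equilibrium.*

*Proof.* Here $\lambda\equiv1$ and $q_e^\infty=\gamma_e(\pi)^+$ for some $\pi\in\Pi$. Let $x^*$ be an optimal flow under $p$, and let $d_v$ be the distance from $v$ to $t$ for the lengths $\tau+p+q^\infty$.

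Every arc satisfies $\pi_w-\pi_v\le\tau_e+p_e+q_e^\infty$, with equality when $x_e^*>0$ by (1). An optimal flow is acyclic, so each node that it uses has a flow-carrying path to $t$. Hence $d_v=-\pi_v$ at these nodes, which include all origins, and $x^*$ uses only shortest paths.

Take any equilibrium under the new tolls. Repeat the derivation of (2) with this $x^*$, now integrating from $-\infty$. For very negative $\varphi$, we have $y_v=-d_v$ and $x_e=0$. There $g_e\le0$, with equality on the support of $x^*$, so $G_e=0$.

The boundary terms at $\varphi$ are $O(N(\varphi))$, which tends to zero by Lemma 2. Origin $v$ is inactive before the value $c_v(0)$, and this range contributes $-u_v\int_{-\infty}^{c_v(0)}y_v'=u_v(c_v(0)-d_v)$. Therefore

$$\sum_e\Big(G_e(\varphi)+\int_{-\infty}^{\varphi}D_e\Big)+\sum_vu_v\Big(c_v(0)-d_v+\int_{c_v(0)}^{\varphi}K(\rho_v,1)\Big)=o(1).$$

All terms are non-negative, so $D_e=0$ almost everywhere. By (3), $g_e^+$ is constant, and hence zero. There are no queues by Proposition 1(i), so each user from $v$ incurs cost $d_v=-\pi_v$. ∎

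## 6 Conclusion and Future Work

We showed that every equilibrium of a statically tolled bottleneck network with a common destination converges to a single steady state, at any constant demand. Tolls can affect which steady state is approached and can prevent convergence in finite time. They cannot sustain oscillation or change the growth rates of the queues.

Our argument gives no rate of convergence, and it would be valuable to know whether the rate is always exponential. It also assumes that all users have the same value of time. With several values of time, users no longer share one system of labels, and Lemma 4 would need a vector-valued replacement.

## Appendix A: Proofs

### A.1 Proof of Proposition 1

Let $n=|V|$, and let $\Lambda\ge1$ be a Lipschitz constant for all $T_e$. Each $c_v$ is non-decreasing and Lipschitz, and maps $\mathbb R$ onto $\mathbb R$. The times at which an arc is active form a closed set, which contains the support of $dF_e^+$.

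An *active walk* from $(v,\theta)$ enters each of its arcs at a time when that arc is active. All times along it are at most $c_v(\theta)$. Since cycles take positive time, these walks have a finite maximum number of arcs, $h_v(\theta)$.

Suppose an active walk from $(v,\theta)$ visits a node $w$ twice, at times $\theta_1<\theta_2$. Then $c_w(\theta_1)\ge c_w(\theta_2)$, so $c_w$ is constant on $[\theta_1,\theta_2]$. Following the walk to $w$ from a slightly later start shows that

$$c_v\text{ is constant on a right neighborhood of }\theta.\tag{10}$$

**Step 1: Costs increase at origins.** Let $f_v$ be the total rate arriving at $v$, including new users. We claim that $f_v\le C_jc_v'$ almost everywhere on $\{h_v\le j\}$, where $C_j=|E|^j\sum_e\nu_e$.

For $j=0$ we have $v=t$, and the claim is clear. For the inductive step, let $e=vw$. The map $T_e$ sends $dF_e^+$ to the absolutely continuous measure $dF_e^-$. So for almost every $\theta$ with $(F_e^+)'(\theta)>0$ and $h_v(\theta)\le j$, the chain rule and the inductive hypothesis apply at $T_e(\theta)$ and give

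$$(F_e^+)'(\theta)=(F_e^-)'(T_e(\theta))\,T_e'(\theta)\le C_{j-1}\,c_w'(T_e(\theta))\,T_e'(\theta)=C_{j-1}\,c_v'(\theta).$$

Summing over $e$ proves the claim.

Thus, almost everywhere, $f_v>0$ implies $c_v'>0$, which implies $h_v<n$ by (10). Hence there is $\kappa_0>0$ with $c_s'\ge\kappa_0$ almost everywhere on $[0,\infty)$ at every origin $s$.

**Step 2: Costs increase wherever flow passes.** Let $\kappa=\min\{1,\kappa_0\Lambda^{-n}\}$. We show that if $e=vw$ and $\theta\in\operatorname{supp}dF_e^+$, then

$$c_v(\theta+\epsilon)\ge c_v(\theta)+\kappa\epsilon\qquad\text{for all }\epsilon>0.\tag{11}$$

If $v$ is not an origin, flow conservation gives an incoming arc $e'$ with $\theta\in\operatorname{supp}dF_{e'}^-=T_{e'}(\operatorname{supp}dF_{e'}^+)$. Trace backwards in this way. Times remain non-negative and cycles take positive time, so we reach an origin $s$ at some time $\theta_0\ge0$.

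This yields an active walk from $(s,\theta_0)$ to $(v,\theta)$. It is simple by (10) and Step 1. Delaying its start by $\epsilon\Lambda^{-n}$ delays its end by at most $\epsilon$. Therefore

$$c_v(\theta+\epsilon)-c_v(\theta)\ge c_s(\theta_0+\epsilon\Lambda^{-n})-c_s(\theta_0)\ge\kappa\epsilon.$$

**Step 3: Arcs with a queue are in use.** Suppose $q_e(\theta)>0$, and let $\theta_0$ be the last point of $\operatorname{supp}dF_e^+$ not exceeding $\theta$. Then $T_e$ is constant on $[\theta_0,\theta]$ and $e$ is active at $\theta_0$, so $c_v(\theta)\le c_v(\theta_0)$. By (11), $\theta_0=\theta$. So $e$ is active at $\theta$, and (11) holds there.

**Step 4: Costs increase everywhere.** Fix $v$, $\theta$ and $\epsilon>0$, and take a path that is optimal at time $\theta+\epsilon$. Follow it from time $\theta$ until reaching $t$ or the tail of the first arc with a queue. Suppose this happens at node $w$ and time $\theta_1$, after paying tolls $p'$.

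A user starting at $\theta+\epsilon$ reaches $w$ no earlier than $\theta_1+\epsilon$. By Step 3, or trivially if $w=t$,

$$c_v(\theta+\epsilon)\ge p'+c_w(\theta_1+\epsilon)\ge p'+c_w(\theta_1)+\kappa\epsilon\ge c_v(\theta)+\kappa\epsilon.$$

Hence $c_v$ is bi-Lipschitz.

**Step 5: Properties (i)–(iv).** Let $e=vw$ and $\theta=r_v(\varphi+p_e)$. The recursion for $c_v$ gives $T_e(\theta)\ge r_w(\varphi)$, that is, $q_e(\theta)\ge g_e(\varphi)$. Equality holds exactly when $e$ is active at $\theta$. Together with Step 3, this proves (i) and shows that $e$ is active at $\theta$ exactly when $g_e(\varphi)\ge0$. An optimal simple path then gives (iv).

If $e$ is active at a time $\theta'$, then $\theta'\le\theta$ is equivalent to $T_e(\theta')\le r_w(\varphi)$. Flow enters $e$ only at such times, so

$$F_e^+(r_v(\varphi+p_e))=F_e^-(r_w(\varphi)).$$

Evaluating flow conservation at time $r_v(\varphi)$ and differentiating now gives (iii). Finally, (ii) holds because the outflow rate is at most $\nu_e$, a queue is served at rate $\nu_e$, and inactive arcs receive no flow. ∎

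### A.2 Proof of Lemma 1

Fix $\epsilon>0$. For $\lambda\in[0,1]^V$ with $\lambda_t=1$, put

$$x_e=\nu_e\lambda_w\min\{1,(\lambda_w-\lambda_v)^+/\epsilon\}\qquad(e=vw).$$

For $v\ne t$, let $\Phi_v(\lambda)$ be the net outflow of $x$ at $v$ minus $(u_v+\epsilon)\lambda_v$. This function is continuous. It is non-negative when $\lambda_v=0$ and non-positive when $\lambda_v=1$. By the Poincaré–Miranda theorem, the $\Phi_v$ have a common zero $\lambda^\epsilon$.

Let $\epsilon\to0$ along a subsequence on which $\lambda^\epsilon$ and the corresponding flows converge. The limit $(\lambda,x^*)$ satisfies (a) and (b).

If $\lambda_v=0$, then $v$ has no inflow or supply, and hence no outflow. By (b), all its out-neighbors then have $\lambda_w=0$. This is impossible because $t$ is reachable from $v$. So $\lambda>0$.

For small $\epsilon$, every $v\ne t$ therefore has positive outflow, and so has an out-neighbor with strictly larger $\lambda^\epsilon$. Following these neighbors leads to $t$. Passing to a further subsequence on which these paths are fixed gives (c). ∎
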